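# Detailed balance implies the Kolmogorov property for the discrete and ultra-discrete Toda lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Croydon and Sasada proved that, for a well-posed KdV- or Toda-type lattice system, a product measure is invariant if and only if it satisfies a local detailed balance condition. They left open whether these measures are ergodic for the Toda systems. We prove that, for non-degenerate product measures on the discrete and ultra-discrete Toda lattices, detailed balance is equivalent to the time evolution being a Kolmogorov automorphism. For the discrete Toda lattice, every non-zero space-time shift has this property. For the two-parameter discrete KdV equation, we show that detailed balance alone implies well-posedness and the Bernoulli property.

## 1. Introduction

### The systems

The discrete Toda lattice is the following system for positive variables indexed by $(n,t)\in\mathbb Z^2$:
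$$I_n^{t+1}=J_n^t+U_n^t,\qquad I_n^{t+1}J_n^{t+1}=I_{n+1}^tJ_n^t,\qquad I_n^{t+1}U_{n+1}^t=I_{n+1}^tU_n^t. \tag{dT}$$
In the variables $(Q,E,V)=-\varepsilon\log(I,J,U)$, with $\varepsilon>0$, it reads
$$Q_n^{t+1}=\min\nolimits_\varepsilon(E_n^t,V_n^t),\quad Q_n^{t+1}+E_n^{t+1}=Q_{n+1}^t+E_n^t,\quad Q_n^{t+1}+V_{n+1}^t=Q_{n+1}^t+V_n^t, \tag{T$_\varepsilon$}$$
where $\min_\varepsilon(x,y)=-\varepsilon\log(e^{-x/\varepsilon}+e^{-y/\varepsilon})$. The ultra-discrete Toda lattice is $(\mathrm T_0)$, with $\min_0=\min$.

The discrete KdV equation with distinct parameters $\alpha,\beta\ge0$ is
$$(x_n^{t+1},u_n^t)=F(x_n^t,u_{n-1}^t),\qquad F(x,u)=\Big(u\frac{1+\beta xu}{1+\alpha xu},\ x\frac{1+\alpha xu}{1+\beta xu}\Big),$$
again for positive variables.

*Row $t$* of a solution is $(I_n^t,J_n^t)_n$, $(Q_n^t,E_n^t)_n$ or $(x_n^t)_n$. Let $\mathcal X^*$ be the set of sequences that are row $0$ of exactly one solution. The time evolution $\mathcal T$ sends row $0$ to row $1$.

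A *product measure* $P$ is $\mu^{\mathbb Z}$ for KdV and $(\tilde\mu\times\mu)^{\mathbb Z}$ for Toda. It is *non-degenerate* if no marginal is a point mass. It satisfies *detailed balance* if:

- for KdV, $F(\mu\times\nu)=\mu\times\nu$ for some probability measure $\nu$;
- for Toda, $F_*(\mu\times\nu)=\tilde\mu\times\tilde\nu$ for some probability measures $\nu,\tilde\nu$. Here $F_*(x,u)=(x+u,\frac{x}{x+u})$ for (dT), and $F_*(x,u)=(\min(x,u),x-u)$ for $(\mathrm T_0)$.

### Previous results

The main theorem of Croydon and Sasada [CS, Theorem 1.1] says: *if $P(\mathcal X^*)=1$, then $\mathcal TP=P$ if and only if $P$ satisfies detailed balance.* It holds for general homogeneous ("type I") and alternating ("type II") lattice maps. KdV is of type I and Toda is of type II.

For type I models, [CS] also gives a sufficient condition for the Bernoulli property, following work on the M/M/1 queue and the box-ball system [KO, CKST]. It is verified there for ultra-discrete KdV, and for discrete KdV when $\alpha\beta=0$ and a logarithmic moment inequality holds. For $\alpha\beta>0$, the detailed balance solutions were classified by Letac and Wesołowski [LW]. Well-posedness, invariance and ergodicity in that case form the second part of [CS, Problem 8.2].

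For the Toda lattices, ergodicity is [CS, Problem 8.3]. The type I argument codes the system by an i.i.d. sequence along a lattice axis. It does not apply here, because Toda time runs along a diagonal of the type II lattice. I know of no earlier solution of this problem.

The closest recent results concern continuous-time systems. Aggarwal and Nicoletti [AN] obtained asymptotics for two-point functions of local charges of the classical Toda lattice. Zhang and Liu [ZL] proved that the KdV flow on the line is mixing for white noise.

### New results

A *K-automorphism* is an invertible measure-preserving map for which every finite partition generates a process with trivial tail. Such a map is ergodic, is mixing of all orders, and has countable Lebesgue spectrum [R].

**Theorem 1.** *Consider the discrete Toda lattice, the ultra-discrete Toda lattice, or the discrete KdV equation with any distinct $\alpha,\beta\geq0$. For a non-degenerate product measure $P$, the following are equivalent.*

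1. *$P$ satisfies detailed balance.*
2. *$P(\mathcal X^*)=1$ and $\mathcal TP=P$.*
3. *$P(\mathcal X^*)=1$ and $\mathcal T$ is a K-automorphism of $P$.*

*For discrete KdV, $(\mathcal T,P)$ is then isomorphic to a Bernoulli shift.*

The new implication is $1\Rightarrow3$. It solves Problem 8.3 of [CS], with a stronger conclusion than was asked for, and the second part of Problem 8.2.

Non-degeneracy is needed. In $(\mathrm T_0)$, take $Q=V=0$ and any i.i.d. $E_n\ge0$, constant in time. Detailed balance holds, but the dynamics is the identity. In particular, $1\Rightarrow 3$ cannot hold in the full generality of [CS, Theorem 1.1].

For the Toda lattices we use three known facts.

**(F1)** [CS, Propositions 4.1 and 4.5]. Scalings of $(I,J,U)$ are symmetries of (dT), and increasing affine maps are symmetries of $(\mathrm T_0)$. Up to these, the non-degenerate product measures satisfying detailed balance are:

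- **(Gam)** $I\sim\mathrm{Gam}(a)$ and $J\sim\mathrm{Gam}(b)$, with unit scale and shapes $a>b>0$. Here $\nu=\mathrm{Gam}(a-b)$.
- **(Exp)** $Q$ and $E$ are exponential with rates $a>b>0$.
- **(Geo)** $Q$ and $E$ are geometric on $\{0,1,\dots\}$, with $0<\mathbb EQ<\mathbb EE$.

**(F2)** [CST, Theorems 2.3 and 2.5]. Each of these measures is carried by a Borel subset of $\mathcal X^*$, on which the solution is a Borel function of row $0$.

**(F3)** [CS, Theorem 1.1]. Each of them is invariant, and $U_n^t$ (respectively $V_n^t$) has law $\nu$.

We write (Gam) in the coordinates $(\mathrm T_1)$. In all three cases the means $\bar Q,\bar E$ then satisfy $\bar Q<\bar E$. Let $\mathbf P$ be the law of the whole solution on $(\mathbb R^3)^{\mathbb Z^2}$. It is invariant under the shifts $(\Theta_v\omega)_z=\omega_{z+v}$. By (F2), $\Theta_{(1,0)}$ is Bernoulli and $\Theta_{(0,1)}$ is isomorphic to $\mathcal T$.

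**Theorem 2.** *In case (Gam), $\Theta_v$ is a K-automorphism of $\mathbf P$ for every $v\ne0$. In cases (Exp) and (Geo), this holds whenever $(v_1+v_2)\bar Q+v_1\bar E\neq0$, and in particular for $v=(0,1)$.*

We do not treat the one possible exceptional direction in the ultra-discrete case. Nor do we prove the Bernoulli property for the Toda time evolution.

### Method

We insert one soliton into a stationary solution and show that the resulting law is absolutely continuous. The new solution agrees asymptotically with the old one in the remote past. For an extreme soliton, it is close to a spatial translate of the old one in the remote future. This forces tail events to be translation invariant.

The insertion is the double commutation method [GT], and the comparison of past and future is a form of Hopf's argument. These two ingredients, and the recovery of spatial translation from spectral deformations, also appear in [ZL]. That paper proves mixing from the invariance of a marked spectral measure. Here absolute continuity of a single insertion suffices, and it gives the K-property. Our estimates use fractional moments in the manner of [AM] and are uniform under ultra-discretization.

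## 2. A general criterion

The following criterion applies to any stationary field, and so to any type I or type II model.

**Theorem 3.** *Let $(\mathcal S,d)$ be a complete separable metric space. Let $\mathbf P$ be a probability measure on $\mathcal S^{\mathbb Z^2}$ that is invariant under $\Theta_v$, and invariant and ergodic under $\Theta_{v'}$. Suppose there is a sequence of couplings, each consisting of random fields $X,Y,Z$ and an event $G$, such that:*

- *(a) $Y\sim\mathbf P$, and the law of $X$ is absolutely continuous with respect to $\mathbf P$;*
- *(b) conditionally on $G$, the laws of $Y$ and of $Z$ are $\Theta_v$-invariant;*
- *(c) almost surely on $G$, for every $z$,*
$$d(X_{z-kv},Y_{z-kv})+d(X_{z+kv},Z_{z+kv})=o(k^{-2})\quad\text{as }k\to+\infty;$$
- *(d) along the sequence, $\mathbb P(G)\to1$ and $d(Z_z,Y_{z+v'})\to0$ in probability for every $z$.*

*Then $\Theta_v$ is a K-automorphism of $\mathbf P$.*

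*Proof.* We use two classical facts [R]. First, the past and future tails of a finite-valued stationary process coincide modulo null sets, and if they are trivial then the process is K. Second, a system generated by an increasing sequence of K factors is K.

*Step 1: the law of $Z$.* Let $f$ be a bounded Lipschitz function of finitely many coordinates. Its forward and backward ergodic averages under $\Theta_v$ have the same limit $\mathbf P$-a.s. By (a), this also holds at $X$. So (c) gives
$$\frac1n\sum_{k=1}^n\big(f(\Theta_{kv}Z)-f(\Theta_{-kv}Y)\big)\to0\quad\text{a.s. on }G.$$
By (b) and bounded convergence, $\mathbb E[f(Z);G]=\mathbb E[f(Y);G]$. Hence
$$\mathbb P(Z\in\cdot\,,G)=\mathbb P(Y\in\cdot\,,G)\le\mathbf P. \tag{1}$$

*Step 2: partitions.* Let $f(\omega)=d(\omega_z,s)$, with $s$ in a countable dense subset of $\mathcal S$. By Fubini, $\sum_{k\geq1}\mathbf P(|f-c|\le k^{-2})<\infty$ for almost every $c$. Choose a countable dense set of such $c$. The resulting events $\{f\le c\}$ generate the Borel σ-field. It therefore suffices to prove tail triviality for a partition $\xi$ generated by finitely many of them.

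By Borel–Cantelli and (a), almost surely $|f(\Theta_{kv}X)-c|>k^{-2}$ for all large $|k|$. By (c), on $G$ the sequence $\xi(\Theta_{kv}X)$ agrees with $\xi(\Theta_{kv}Y)$ for all sufficiently negative $k$. It agrees with $\xi(\Theta_{kv}Z)$ for all sufficiently positive $k$.

Let $A$ be a tail event of $\xi$. It has a version in the past tail and a version in the future tail. By (a) and (1), the choice of version does not matter for $X$, $Y$ or $Z$ on $G$. Therefore
$$1_A(Y)=1_A(X)=1_A(Z)\quad\text{a.s. on }G.$$

*Step 3: translation invariance.* Given $\kappa>0$, choose $f$ as in Step 1 with $\|f-1_A\|_{L^1(\mathbf P)}\le\kappa$. By Step 2 and (1),
$$\mathbf P(A\,\triangle\,\Theta_{v'}^{-1}A)\le\mathbb P(G^c)+2\kappa+\mathbb E|f(Z)-f(\Theta_{v'}Y)|.$$
By (d), the right side tends to $2\kappa$. So $A$ is $\Theta_{v'}$-invariant, and hence trivial. ∎

## 3. Reduction to soliton insertions

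For $f:\mathbb Z^2\to\mathbb R$, define the $\mathbb R^3$-valued field
$$(Df)_n^t=\begin{pmatrix}f_n^{t+1}+f_{n-1}^t-f_n^t-f_{n-1}^{t+1}\\ f_{n+1}^t+f_{n-1}^{t+1}-f_n^t-f_n^{t+1}\\ f_n^{t+1}+f_{n-1}^{t+1}-f_n^t-f_{n-1}^{t+2}\end{pmatrix}.$$
The operator $D$ annihilates affine functions.

Let $Y=(Q,E,V)$ solve $(\mathrm T_\varepsilon)$. Substitution shows that $Y-Df$ always satisfies the two linear equations. It satisfies the first equation if and only if
$$Q_n^{t+1}-f_n^{t+2}-f_n^t=\min\nolimits_\varepsilon\big(E_n^t-f_{n+1}^t-f_{n-1}^{t+2},\ V_n^t-2f_n^{t+1}\big). \tag{2}$$

By the second equation of $(\mathrm T_\varepsilon)$, there is a unique function $\Phi$ with
$$\Phi_0^0=0,\qquad\Phi_n^{t+1}-\Phi_n^t=Q_n^t,\qquad\Phi_{n+1}^t-\Phi_n^{t+1}=E_n^t.$$
Using the third equation for the last component, we get
$$Y-D\Phi=\Theta_{(-1,0)}Y. \tag{3}$$

Write $[s]_\varepsilon=\varepsilon\log(1+e^{s/\varepsilon})$ and $[s]_0=\max(s,0)$. In the next definition, $\varepsilon=1$ in case (Gam) and $\varepsilon=0$ otherwise.

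**Definition.** An *insertion* is a pair $(Y,H)$, with $Y\sim\mathbf P$ and $H$ a random real function on $\mathbb Z^2$, such that:

- $Y$ and the increments of $H$ are jointly stationary under $\mathbb Z^2$;
- the law of $X=Y-D[H]_\varepsilon$ is absolutely continuous with respect to $\mathbf P$.

Its *defect at level* $\ell\in\mathbb R$ is
$$\mathsf d=\mathbb E|H_0^1-H_0^0-Q_0^0-\ell|+\mathbb E|H_1^0-H_0^1-E_0^0-\ell|.$$

By (F2), the second requirement holds if $X$ solves $(\mathrm T_\varepsilon)$ and the law of its row $0$ is absolutely continuous with respect to $P$.

**Proposition 4.** *There are insertions with $\mathsf d\to0$, at levels $\ell\to+\infty$ in case (Gam), and at level $\ell=0$ in cases (Exp) and (Geo).*

*Proof of Theorem 2 from Proposition 4.* By the ergodic theorem, $H(kv)/k$ converges almost surely to a random variable $\gamma$, with the same limit as $k\to+\infty$ and as $k\to-\infty$. For each $z$, the sequence $H(z+kv)-H(kv)$ is stationary and integrable, hence $o(|k|)$. So $H(z+kv)/k\to\gamma$ for all $z$, and $\gamma$ is shift invariant.

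The same argument applies to $\Phi$. Its limit is a $\Theta_{(1,0)}$-invariant function of $Y$, so it equals its mean $(v_1+v_2)\bar Q+v_1\bar E$.

The vectors $(0,1)$ and $(1,-1)$ generate $\mathbb Z^2$. Along each of them, the increments of $H-\Phi-\ell(2n+t)$ have $L^1$ norm at most $\mathsf d$. Hence
$$\mathbb E|\gamma-\gamma_\ell|\le C_v\mathsf d,\qquad\gamma_\ell=(v_1+v_2)\bar Q+v_1\bar E+(2v_1+v_2)\ell.$$

Along the sequence, $\gamma_\ell$ eventually has a fixed sign and stays away from $0$. In cases (Exp) and (Geo) this is the hypothesis. In case (Gam), either $2v_1+v_2\neq0$ and $|\gamma_\ell|\to\infty$, or $\gamma_\ell=v_1(\bar E-\bar Q)\ne0$. The inverse of a K-automorphism is K, so we may replace $v$ by $-v$ and assume the sign is positive. Then $G=\{\gamma>0\}$ has probability tending to $1$.

Apply Theorem 3 with $Z=Y-DH$ and $v'=(-1,0)$. Condition (a) holds by definition, and (b) holds because $G$ is shift invariant. For (c), note that $|[s]_1-[s]_0|\le e^{-|s|}$. So on $G$, both $[H]_\varepsilon(z-kv)$ and $([H]_\varepsilon-H)(z+kv)$ tend to $0$ exponentially fast. Finally, (3) gives $\mathbb E|Z_z-Y_{z+v'}|\le C\mathsf d$, which proves (d). ∎

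*Proof of Proposition 4 in case (Geo).* Take $H=\Phi$, so that $\mathsf d=0$. To check (2) for $f=[\Phi]_0$, put
$$s=\Phi_n^{t+1},\qquad e=E_n^t,\qquad e'=E_{n-1}^{t+1},\qquad u=V_n^t.$$
The equations give $Q_n^{t+1}=\min(e,u)$ and $Q_n^t=\min(e',u)$. In particular $e,e',u\ge0$. Also
$$\Phi_n^{t+2}=s+\min(e,u),\quad\Phi_n^t=s-\min(e',u),\quad\Phi_{n+1}^t=s+e,\quad\Phi_{n-1}^{t+2}=s-e'.$$
If $s\le0$, both sides of (2) equal $\min(e,u,-s)$. If $s\ge0$, both equal $\min(e',u,s)-2s$. So $X$ solves $(\mathrm T_0)$.

Next, $f_n^1-f_n^0=Q_n^01_{n\ge0}$ and $f_{n+1}^0-f_n^1=E_n^01_{n\ge0}$. Thus row $0$ of $X$ equals $(Q_n^0,E_n^0)$ for $n<0$, equals $(0,0)$ for $n=0$, and equals $(Q_{n-1}^0,E_{n-1}^0)$ for $n>0$. Its law is $P(\,\cdot\mid Q_0=E_0=0)$, which is absolutely continuous. ∎

## 4. Adding a soliton to a gamma solution

Fix $a>b>0$. For $\varepsilon\in(0,1]$, consider the stationary solution of (dT) with $I\sim\mathrm{Gam}(\varepsilon a)$ and $J\sim\mathrm{Gam}(\varepsilon b)$. Write row $0$ as $x_{2n-1}=I_n^0$, $x_{2n}=J_n^0$.

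### 4.1 A Riccati recursion

The logarithm of a $\mathrm{Gam}(s)$ variable has density at most $s^se^{-s}/\Gamma(s)$, which is bounded for $0<s\le a$. The function $|1-e^y|^{-1/2}$ is integrable on $[-1,1]$ and bounded elsewhere. So there is $C_0\ge1$ such that, for all $\varepsilon$, $k$ and $c\in\mathbb R$,
$$\mathbb E|1-cx_k|^{-1/2}\le C_0,\qquad\mathbb E|1-cx_k|^{-\varepsilon/2}\le C_0^\varepsilon. \tag{4}$$
The second bound follows from the first by Jensen's inequality.

Fix $\rho\in(0,1)$ with $\rho^2>a/(a+\frac14)$. For $\lambda>0$, call $(\varepsilon,\lambda)$ *good* if
$$C_0^\varepsilon\,\mathbb E(x_k/\lambda)^{\varepsilon/4}\le\rho^2\quad\text{for all }k.$$
We use two limiting regimes:
$$\text{(A)}\ \ \varepsilon=1,\ \lambda\to\infty;\qquad\qquad\text{(B)}\ \ \varepsilon\to0,\ \varepsilon\log\lambda\to0.$$
In both regimes the pair is eventually good, and $x_k/\lambda\to0$ in probability. This is clear in (A). For (B), let $x\sim\mathrm{Gam}(\varepsilon s)$. Then $\mathbb Ex^{\varepsilon/4}=\Gamma(\varepsilon s+\varepsilon/4)/\Gamma(\varepsilon s)\to s/(s+\frac14)$, and $-\varepsilon\log x$ converges in law to an exponential variable of rate $s$.

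Let $(\varepsilon,\lambda)$ be good. Define
$$r_k^{(m)}=1\quad(k\le m),\qquad r_k^{(m)}=1-\frac{x_k}{\lambda r_{k-1}^{(m)}}\quad(k>m).$$
These variables are almost surely non-zero. Successive conditioning and (4) give $\mathbb E\prod_{i=j}^{k-1}|r_i^{(m)}|^{-\varepsilon/2}\le C_0^{\varepsilon(k-j)}$. Hölder's inequality with exponents $2,4,4$ then gives, for all $m,m'$ and $j\le k$,
$$\mathbb E\prod_{i=j+1}^k\bigg|\frac{x_i}{\lambda r_{i-1}^{(m)}r_{i-1}^{(m')}}\bigg|^{\varepsilon/8}\le\rho^{k-j}. \tag{5}$$

For $k\ge m$, induction shows that
$$r_k^{(m)}-r_k^{(m-1)}=\prod_{i=m}^k\frac{x_i}{\lambda r_{i-1}^{(m)}r_{i-1}^{(m-1)}}.$$
By (5), $r_k=\lim_{m\to-\infty}r_k^{(m)}$ exists almost surely. By Fatou's lemma, $\mathbb E|r_k|^{-1/2}\le C_0$. So $r_k\neq0$, and $r_k=1-x_k/(\lambda r_{k-1})$. Put
$$\pi_{j,k}=\prod_{i=j+1}^k\frac{x_i}{\lambda r_{i-1}^2},\qquad g_k=\sum_{j\ge0}\pi_{k-2j,k}\ \ge1,\qquad\eta_k=\log\frac{r_{k-1}^2g_k}{g_{k-1}}.$$
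Fatou's lemma and subadditivity of $s\mapsto s^{\varepsilon/8}$ give
$$\mathbb E\pi_{j,k}^{\varepsilon/8}\le\rho^{k-j},\qquad\mathbb Eg_k^{\varepsilon/8}\le\frac1{1-\rho^2},\qquad\mathbb E|r_k|^{-\varepsilon/2}\le C_0,\qquad\mathbb E|r_k|^{\varepsilon/8}\le2. \tag{6}$$
For the last bound, use (5) with $j=k-1$ and $m'\geq k$.

Define $\pi^{(m)}$ and $g^{(m)}$ in the same way from $r^{(m)}$, keeping only the terms with $k-2j\ge m$ in the sum. They also satisfy (6). Termwise convergence and the first bound in (6) show that $g_k^{(m)}\to g_k$ in probability as $m\to-\infty$.

**Lemma 5.** *The quantity $\varepsilon\,\mathbb E|\eta_k|$ is bounded over good pairs, and tends to $0$ in regimes (A) and (B).*

*Proof.* By (6), the variables $\varepsilon|\eta_k|$ have a uniformly bounded exponential moment. So it suffices to show that $\eta_k\to0$ in probability.

The variables $1/r_k$ are tight and $x_k/\lambda\to0$. Hence $r_k\to1$, and $\pi_{k-2j,k}\to0$ for each $j\ge1$, in probability. By Markov's inequality,
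$$\mathbb P(\pi_{k-2j,k}>\rho^{8j})\le\rho^{2j-\varepsilon j}\le\rho^j.$$
This controls the tail of the series uniformly, so $g_k\to1$ in probability. ∎

### 4.2 The new solution

**Lemma 6.** *For a good pair there is almost surely a positive array $(S_n^t)$ with the following properties.*

*(i) With $\eta^t$ denoting the sequence $\eta$ computed from row $t$,*
$$\frac{S_n^{t+1}}{S_n^t}=\frac{\lambda}{I_n^t}e^{\eta_{2n-1}^t},\qquad\frac{S_{n+1}^t}{S_n^{t+1}}=\frac{\lambda}{J_n^t}e^{\eta_{2n}^t}. \tag{7}$$

*(ii) Let $Y=-\varepsilon\log(I,J,U)$. For every $w>0$, the field $Y-D\big(\varepsilon\log(1+wS)\big)$ solves $(\mathrm T_\varepsilon)$.*

*Proof.* Put $h_{n-1}^t=e^{-\Phi_n^t/\varepsilon}$, so that $h_{n-1}^{t+1}=I_n^th_{n-1}^t$ and $h_n^t=J_n^th_{n-1}^{t+1}$. We construct a real solution of the Lax equations
$$\lambda\psi_n^{t+1}=\psi_{n+1}^t+I_{n+1}^t\psi_n^t,\qquad\psi_n^t=\psi_n^{t+1}+J_n^t\psi_{n-1}^{t+1}, \tag{8}$$
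and set
$$A_n^t=\lambda^t(\psi_n^t)^2/h_n^t,\qquad S_n^t=\sum_{j<n}A_j^t.$$
Almost surely, for every $t$, the sequence $I_n^t+J_n^t$ is bounded along a subsequence $n\to-\infty$. We use this twice.

*One time step.* Let $\varphi_0=1$ and $\varphi_{k+1}=r_k\varphi_k$ for $k\in\mathbb Z$. Then $\psi_n^0=\lambda^n\varphi_{2n}$ and $\psi_n^1=\lambda^n\varphi_{2n+1}$ solve (8) at $t=0$. Writing $y_{2n+t}=A_n^t$ for $t=0,1$, we have
$$y_{k-1}/y_k=x_k/(\lambda r_{k-1}^2).$$
Hence $S_{n+1}^t=y_{2n+t}\,g_{2n+t}\in(0,\infty)$ for $t=0,1$, and (7) holds at $t=0$. The same construction applies to each row.

*Joining the steps.* Eliminating $\psi^{t+1}$ from (8) gives
$$\lambda\psi_n^t=\psi_{n+1}^t+(I_{n+1}^t+J_n^t)\psi_n^t+I_n^tJ_n^t\psi_{n-1}^t. \tag{9}$$
Eliminating $\psi^t$ instead gives (9) at time $t+1$. This is because (dT) implies $I_{n+1}^t+J_{n+1}^t=I_{n+1}^{t+1}+J_n^{t+1}$ and $I_{n+1}^tJ_n^t=I_n^{t+1}J_n^{t+1}$.

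For two solutions of (9), the Wronskian $(\psi_n\psi'_{n-1}-\psi_{n-1}\psi'_n)/h_{n-1}^t$ is constant in $n$. Suppose both solutions are $o(\sqrt{h_n^t})$ as $n\to-\infty$. Then the Wronskian is $o(\sqrt{I_n^tJ_n^t})$, so it vanishes. Thus the two candidates for $\psi^{t+1}$, built from rows $t$ and $t+1$, are proportional. Rescaling the pairs successively gives a solution of (8) on $\mathbb Z^2$. Rescaling does not affect (7), so (i) follows.

*The bilinear identity.* Set
$$B_n^t=\lambda^t\psi_n^t\psi_n^{t+1}/h_n^t,\qquad C_n^t=\lambda^t\psi_n^t\psi_{n-1}^{t+1}/h_{n-1}^{t+1}.$$
By (8), $A_n^t=B_n^t+C_n^t$ and $A_n^{t+1}=B_n^t+C_{n+1}^t$. So $S_n^{t+1}-S_n^t-C_n^t$ does not depend on $n$. It is zero, because $(C_n^t)^2=A_n^tA_{n-1}^{t+1}J_n^t/\lambda$ tends to $0$ along a subsequence $n\to-\infty$. Therefore
$$S_n^{t+1}-S_n^t=C_n^t,\qquad S_{n+1}^t-S_n^{t+1}=B_n^t.$$

Write $I=I_n^{t+1}$, $J=J_n^t$ and $\tau=1+wS_n^{t+1}$. Since $U_n^t=I-J$, equation (2) for $f=\varepsilon\log(1+wS)$ becomes
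$$I(\tau+wC_n^{t+1})(\tau-wC_n^t)=J(\tau+wB_n^t)(\tau-wB_{n-1}^{t+1})+(I-J)\tau^2. \tag{10}$$
Let $p=\psi_n^{t+1}$, $q=\psi_{n-1}^{t+1}$ and $c=\lambda^t/h_{n-1}^{t+1}$. By (8),
$$IC_n^{t+1}=cp(p+Iq),\quad C_n^t=cq(p+Jq),\quad JB_n^t=cp(p+Jq),\quad B_{n-1}^{t+1}=cq(p+Iq).$$
Both sides of (10) therefore equal
$$I\tau^2+w\tau c(p^2-IJq^2)-w^2c^2pq(p+Iq)(p+Jq).$$
This proves (ii). ∎

## 5. Absolute continuity

Let $\ell\ge0$ and $\delta\in(0,1]$, and assume that $\varepsilon=1$ or $\ell=0$. Assume also that $(\varepsilon,\lambda)$ is good whenever $\varepsilon\log\lambda\in[\ell-\delta,\ell]$.

Choose $\varepsilon\log\lambda$ uniformly in this interval and $\zeta$ uniformly in $[1,2]$, independently of each other and of $Y$. Put
$$H=\zeta+\varepsilon\log(S/S_0^0),\qquad X=Y-D[H]_\varepsilon. \tag{11}$$
By Lemma 6 with $w=e^{\zeta/\varepsilon}/S_0^0$, the field $X$ solves $(\mathrm T_\varepsilon)$. By (7), $Y$ and the increments of $H$ are jointly stationary, and
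$$\mathsf d\le2\delta+\sup_\lambda\varepsilon\,\mathbb E\big(|\eta_{-1}|+|\eta_0|\big), \tag{12}$$
where the supremum is over the allowed values of $\lambda$. Write $X^0,Y^0$ for the rows at time $0$.

**Lemma 7.** *For every $\kappa>0$ there is $C=C(\kappa,a,b,\rho,\ell,\delta)$, independent of $\varepsilon$, such that*
$$\mathbb Ef(X^0)\le\kappa+C\,\mathbb Ef(Y^0) \tag{13}$$
*for every continuous $[0,1]$-valued function $f$ of finitely many coordinates.*

*Proof.* In finite volume, (11) amounts to adding an atom to a spectral measure. We estimate the resulting change of density.

*Step 1: spectral coordinates.* Let $\mathcal M_N$ be the set of measures $\sigma=\sum_{i=1}^Nw_i\delta_{\lambda_i}$ with $w_i>0$ and $0<\lambda_1<\dots<\lambda_N$. For $t=0,1$, let $p_n^t$ be the monic orthogonal polynomials of $z^t\sigma(dz)$. Their squared norms are $\hat h_n^t=\Delta_{n+1}^t/\Delta_n^t$, where $\Delta_n^t=\det(\int z^{t+i+j}d\sigma)_{0\le i,j<n}$. Put
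$$J_0=\hat h_0^0,\qquad I_n=\hat h_{n-1}^1/\hat h_{n-1}^0,\qquad J_n=\hat h_n^0/\hat h_{n-1}^1.$$

We use the following classical facts of Stieltjes (see [Ch, W]).

- The map $\sigma\mapsto(J_0,I_1,\dots,J_{N-1},I_N)=(x_0,\dots,x_{2N-1})$ is a diffeomorphism of $\mathcal M_N$ onto $(0,\infty)^{2N}$.
- The values $p_n^t(\lambda)$ satisfy (8) for $t=0$ and $0\le n<N$, with $p_{-1}^1=0$ and $p_N^0(z)=\prod_i(z-\lambda_i)$.
- The Jacobi matrix of $\sigma$ has diagonal entries $b_1=I_1$ and $b_{n+1}=I_{n+1}+J_n$, and squared off-diagonal entries $c_n=I_nJ_n$.

In particular, $\prod\lambda_i=\prod I_n$ and $\sum(\lambda_i+w_i)=\sum x_k$.

We also need a form of the Dumitriu–Edelman Jacobian [DE]:
$$\mathrm{vol}_N:=\prod_{i=1}^N\frac{d\lambda_i\,dw_i}{\lambda_iw_i}=\prod_{k=0}^{2N-1}\frac{dx_k}{x_k}. \tag{14}$$
To prove it, write $\sum w_i/(z-\lambda_i)=\mathsf q/\mathsf p$ with $\mathsf p=p_N^0$, so that $w_i=\mathsf q(\lambda_i)/\mathsf p'(\lambda_i)$. The maps $(\lambda_i)\mapsto\mathsf p$ and $\mathsf q\mapsto(\mathsf q(\lambda_i))$ have the same Vandermonde Jacobian in absolute value. With $d\mathsf p,d\mathsf q$ denoting Lebesgue measure on the free coefficients, this gives
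$$\prod_i\frac{d\lambda_i\,dw_i}{w_i}=\frac{d\mathsf p\,d\mathsf q}{|\mathrm{Res}(\mathsf p,\mathsf q)|}.$$
One step of Euclid's algorithm writes $\mathsf q=c_0\mathsf p_1$ and $\mathsf p=(z-b_1)\mathsf p_1-\mathsf q_1$, with $\mathsf p_1$ monic and $c_0=J_0$. Then
$$d\mathsf p\,d\mathsf q=c_0^{N-1}\,db_1\,dc_0\,d\mathsf p_1\,d\mathsf q_1,\qquad|\mathrm{Res}(\mathsf p,\mathsf q)|=c_0^N|\mathrm{Res}(\mathsf p_1,\mathsf q_1)|.$$
Iterating gives $\prod db_n\,dc_{n-1}/c_{n-1}=\prod dI_n\,dJ_{n-1}/J_{n-1}$. Dividing by $\prod\lambda_i=\prod I_n$ proves (14).

Let $P_N$ be the law of $\sigma$ when the $x_k$ have our gamma distributions. Since $\prod x_k=\hat h_{N-1}^1$, its density with respect to $\mathrm{vol}_N$ is
$$\varrho_N(\sigma)=\frac{(\prod\lambda_i)^{\varepsilon(a-b)}\,(\hat h_{N-1}^1)^{\varepsilon b}\,e^{-\sum(\lambda_i+w_i)}}{(\Gamma(\varepsilon a)\Gamma(\varepsilon b))^N}.$$

*Step 2: adding an atom.* Put
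$$\hat y_{2n+t}=\lambda^tp_n^t(\lambda)^2/\hat h_n^t,\qquad\hat S_n^t=\sum_{0\le j<n}\hat y_{2j+t},\qquad\hat\tau_n^t=1+w\hat S_n^t.$$
Since $p_0^0=p_0^1=1$, the polynomials correspond to the Riccati recursion started at $m=0$. Write $\hat r,\hat\pi,\hat g$ for $r^{(0)},\pi^{(0)},g^{(0)}$. As in Lemma 6,
$$\hat y_j/\hat y_k=\hat\pi_{j,k},\qquad\hat S_{n+1}^t=\hat y_{2n+t}\,\hat g_{2n+t},\qquad p_N^0(\lambda)=\lambda\hat r_{2N-1}\,p_{N-1}^1(\lambda). \tag{15}$$

Let $\tilde\sigma=\sigma+w\delta_\lambda$, and mark its associated quantities with tildes. The rank-one determinant formula and the Vandermonde formula give
$$\tilde\Delta_n^t=\Delta_n^t\hat\tau_n^t\quad(n\le N),\qquad\tilde\Delta_{N+1}^1=\Delta_N^1\,w\lambda\,p_N^0(\lambda)^2.$$
So, for $1\le n<N$,
$$\tilde I_n=I_n\frac{\hat\tau_n^1\hat\tau_{n-1}^0}{\hat\tau_n^0\hat\tau_{n-1}^1},\qquad\tilde J_n=J_n\frac{\hat\tau_{n+1}^0\hat\tau_{n-1}^1}{\hat\tau_n^0\hat\tau_n^1}. \tag{16}$$
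Also $\tilde h_N^1=w\lambda p_N^0(\lambda)^2/\hat\tau_N^1$. Together with (15), this gives
$$R:=\frac{\varrho_{N+1}(\tilde\sigma)}{\varrho_N(\sigma)}=\frac{\lambda^{\varepsilon(a+b)}e^{-\lambda-w}}{\Gamma(\varepsilon a)\Gamma(\varepsilon b)}\bigg(\frac{\hat r_{2N-1}^2}{\hat g_{2N-1}}\cdot\frac{w\hat S_N^1}{1+w\hat S_N^1}\bigg)^{\varepsilon b}. \tag{17}$$

The map $(\sigma,\lambda,w)\mapsto\tilde\sigma$ has $N+1$ preimages, one for each atom of $\tilde\sigma$. On each branch it carries $\mathrm{vol}_N\otimes\frac{d\lambda\,dw}{\lambda w}$ to $\mathrm{vol}_{N+1}$. Let $N=2M$, fix $L<M$, and give the atom $w\delta_\lambda$ the weight
$$\chi=w\sum_{j=M-L}^{M-1}\frac{\tilde p_j^0(\lambda)^2}{\tilde h_j^0}=\frac1{\hat\tau_{M-L}^0}-\frac1{\hat\tau_M^0}.$$
The second equality follows from the determinant formula for removing the atom, $\Delta_n^0=\tilde\Delta_n^0\big(1-w\sum_{j<n}\tilde p_j^0(\lambda)^2/\tilde h_j^0\big)$. By the definition of the norms, the weights of the $N+1$ atoms sum to $L$. Hence, for measurable $f\ge0$,
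$$\int R\,\chi\,f(\tilde\sigma)\,P_N(d\sigma)\,\frac{d\lambda\,dw}{\lambda w}=L\int f\,dP_{N+1}.$$

Now take $\sigma\sim P_N$, take $\lambda,\zeta$ as in (11), and put $w=e^{\zeta/\varepsilon}/\hat S_M^0$. Given $\sigma$, the pair $(\lambda,w)$ has density at most $\varepsilon^2/\delta$ with respect to $\frac{d\lambda\,dw}{\lambda w}$. Therefore
$$\mathbb E\big[\varepsilon^{-2}R\,\chi\,f(\tilde\sigma)\big]\le\frac L\delta\int f\,dP_{N+1}. \tag{18}$$

*Step 3: a lower bound on $\varepsilon^{-2}R\chi$.* We use (6) and (15), conditionally on $\lambda$.

- We have $\hat S_{M-L}^0/\hat S_M^0\le\sum_{j=L}^{M-1}\hat\pi_{2M-2-2j,\,2M-2}$. So $\mathbb P(w\hat S_{M-L}^0>1)\le e^{1/4}\rho^{2L}/(1-\rho^2)$. Fix $L$ so that this is at most $\kappa/3$. Outside this event, $\chi\ge\frac12-\frac1{1+e}>\frac15$.
- Since $\hat y_0=1/J_0$, we have $w\le e^{2/\varepsilon}J_0\,\hat\pi_{0,2M-2}$. Also $1/(w\hat S_N^1)\le\sum_{j=0}^{2M-2}\hat\pi_{j,4M-1}$. For fixed $\varepsilon$, both bounds tend to $0$ in probability as $M\to\infty$. So for large $M$, with probability at least $1-\kappa/3$, we have $w\le1$ and $w\hat S_N^1\ge1$.
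- By Cauchy–Schwarz, $\mathbb E(\hat g_{2N-1}/\hat r_{2N-1}^2)^{\varepsilon/16}$ is bounded uniformly in $\varepsilon$ and $N$. So with probability at least $1-\kappa/3$, the factor $(\hat r_{2N-1}^2/\hat g_{2N-1})^{\varepsilon b}$ exceeds a positive constant independent of $\varepsilon$ and $N$.
- The quantity $\varepsilon^2\Gamma(\varepsilon a)\Gamma(\varepsilon b)$ is bounded on $(0,1]$. Moreover $\lambda^\varepsilon\ge e^{\ell-\delta}$, and $\lambda\le e^\ell$ because $\varepsilon=1$ or $\ell=0$.

By (17), there is $c>0$, independent of $\varepsilon$, such that $\mathbb P(\varepsilon^{-2}R\chi<c)\le\kappa$ for all sufficiently large $M$. With (18), this gives
$$\mathbb Ef(\tilde\sigma)\le\kappa+\frac L{c\delta}\int f\,dP_{N+1}\qquad(0\le f\le1). \tag{19}$$

*Step 4: infinite volume.* Apply (19) to the function in the lemma, evaluated at $(-\varepsilon\log\tilde I_{M+n},-\varepsilon\log\tilde J_{M+n})_n$. For large $M$, the integral on the right equals $\mathbb Ef(Y^0)$.

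After recentring at $M$, the Riccati recursion starts at $m=-2M$. We have $r_k^{(m)}\to r_k$ and $g_k^{(m)}\to g_k$ in probability. So the variables $w\hat S_{M+n}^t$, for $t=0,1$, converge in law to $e^{H_n^t/\varepsilon}$, jointly with the recentred row. By (16), the left side of (19) tends to $\mathbb Ef(X^0)$. ∎

## 6. Completion of the Toda cases

Suppose that, for two fixed laws, an inequality of the form (13) holds for every $\kappa>0$. Approximation in $L^1$ of the sum of the two laws extends it to indicators of Borel sets. Applying it to a null set and letting $\kappa\to0$ gives absolute continuity.

*Proof of Proposition 4 in case (Gam).* Take $\varepsilon=1$ and $\delta=1/\ell$, and let $\ell\to\infty$. By Lemmas 6 and 7, (11) is an insertion for large $\ell$. Its defect tends to $0$ by (12) and Lemma 5 in regime (A). ∎

*Proof of Proposition 4 in case (Exp).* Take $\ell=0$ and fix a small $\delta$. For all small $\varepsilon$, the assumptions of Section 5 hold, and (11) gives fields $Y_\varepsilon,H_\varepsilon,X_\varepsilon$.

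The family $(Y_\varepsilon,H_\varepsilon)$ is tight in the product topology as $\varepsilon\to0$. Indeed, by (F1) and (F3), the coordinates $Q,E,V$ converge in law to exponential variables of rates $a$, $b$ and $a-b$. Also $H_0^0\in[1,2]$, and the increments of $H_\varepsilon$ are tight by (7) and Lemma 5. Let $(Y,H)$ be a subsequential limit in law.

Both $\min_\varepsilon\to\min$ and $[\,\cdot\,]_\varepsilon\to[\,\cdot\,]_0$ uniformly. So $X_\varepsilon$ converges in law to $X=Y-D[H]_0$, and both $X$ and $Y$ solve $(\mathrm T_0)$. Row $0$ of $Y$ has the law (Exp), so $Y\sim\mathbf P$ by (F2).

Joint stationarity passes to the limit. So does (13), because its constant does not depend on $\varepsilon$. Thus $(Y,H)$ is an insertion. By (12) and Fatou's lemma, its defect is at most
$$2\delta+\limsup_{\varepsilon\to0}\ \sup_{-\delta\le\varepsilon\log\lambda\le0}\varepsilon\,\mathbb E\big(|\eta_{-1}|+|\eta_0|\big).$$
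By Lemma 5 in regime (B), this tends to $0$ as $\delta\to0$. ∎

This completes the proofs of Proposition 4 and Theorem 2.

## 7. Discrete KdV and the proof of Theorem 1

The implication $3\Rightarrow2$ is trivial, and $2\Rightarrow1$ is [CS, Theorem 1.1]. For the Toda lattices, $1\Rightarrow3$ follows from (F1)–(F3) and Theorem 2. It remains to prove $1\Rightarrow3$ for discrete KdV.

Let $(\mu,\nu)$ satisfy detailed balance, with $\mu$ not a point mass. By [CS, Proposition 2.9], there is a shift-invariant random solution whose rows have law $\mu^{\mathbb Z}$ and whose columns $(u_n^t)_t$ have law $\nu^{\mathbb Z}$.

We first show that $\mu^{\mathbb Z}(\mathcal X^*)=1$. A forward time step amounts to solving
$$u_n=x_n\frac{1+\alpha x_nu_{n-1}}{1+\beta x_nu_{n-1}},\qquad n\in\mathbb Z. \tag{20}$$
Since $F$ is an involution, a backward step is the same problem with $n$ reversed.

*Case $\alpha,\beta>0$.* The map $\log u_{n-1}\mapsto\log u_n$ has range of length $|\log(\alpha/\beta)|$. With $y=x_nu_{n-1}$, its derivative has absolute value
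$$\frac{|\alpha-\beta|\,y}{(1+\alpha y)(1+\beta y)}\le\frac{|\sqrt\alpha-\sqrt\beta|}{\sqrt\alpha+\sqrt\beta}<1.$$
So the compositions from site $m$ to site $n$ have nested images, whose diameters tend to $0$ as $m\to-\infty$. Hence (20) has exactly one solution for every row, and $\mathcal X^*=(0,\infty)^{\mathbb Z}$.

*Case $\alpha=0<\beta$.* Equation (20) reads $\sqrt\beta u_n=1/\big((\sqrt\beta x_n)^{-1}+\sqrt\beta u_{n-1}\big)$. Every positive solution lies between consecutive convergents of the corresponding continued fraction. By the Seidel–Stern theorem [W], this fraction converges when $\sum_{m\le n}x_m^{-1}=\infty$. Almost surely, that condition holds in both directions for every row of the stationary solution. So row $0$ determines all other rows, one at a time.

*Case $\beta=0<\alpha$.* By [CS, Proposition 3.9], $\mu$ has density proportional to $x^{-s-1}e^{-c\alpha x-c/x}$ for some $s,c>0$. Then $\log(\sqrt\alpha\,x)$ has density proportional to $e^{-sy-2c\sqrt\alpha\cosh y}$, so its mean is negative. By the law of large numbers and [CST, Theorem 2.2], a negative mean implies $\mu^{\mathbb Z}(\mathcal X^*)=1$.

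We finish with the duality argument of [CS]. Exchanging space with time and $x$ with $u$ turns a solution for $(\alpha,\beta)$ into a solution for $(\beta,\alpha)$. The pair $(\nu,\mu)$ satisfies detailed balance for the latter. If $\alpha\beta=0$, then $\nu$ is not a point mass, again by [CS, Proposition 3.9]. The three cases above therefore apply to the transposed system.

So row $0$ and the column $(u_0^t)_t$ each determine the whole solution almost surely. The map from one to the other is an isomorphism between $(\mathcal T,\mu^{\mathbb Z})$ and the shift on $\nu^{\mathbb Z}$. Thus $\mathcal T$ is Bernoulli, and in particular a K-automorphism. ∎
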